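\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{convention}[prop]{Convention}
\newtheorem{remark}[prop]{Remark}
\newcommand{\lag}{\mathsf{Lag}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\del}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\grph}{Graph}

\title{Surgery induces all exact sequences in Lagrangian cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

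\begin{abstract}
Tanaka showed that two exact branes meeting transversally in one point fit, with their Polterovich surgery, into an exact sequence in the $\infty$-category of Lagrangian cobordisms. We extend this to arbitrary compact clean intersections, and we prove the converse: every exact sequence is the surgery sequence of two embedded branes meeting cleanly along a closed manifold. Transverse intersections do not suffice for the converse. In $T^*S^d$ there is a sequence which requires an intersection of dimension $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the following question: How much of the algebra of Lagrangian cobordisms is accounted for by surgery?

Fix a Liouville domain $M$. Nadler and Tanaka~\cite{NT} organized the branes in $M\times T^*\RR^n$, $n\geq0$, and their cobordisms into a stable $\infty$-category $\lag(M)$. Tanaka~\cite{T} then proved that if $L_0$ and $L_1$ meet transversally in exactly one point, there is an exact sequence $L_1\to L_0\sharp L_1\to L_0$, for a suitable brane structure on $L_1$. He went on to deduce that cocores generate $\lag(M)$ when $M$ is Weinstein~\cite{Tgen}.

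We show that, once the hypothesis on the intersection is relaxed, surgery produces exactly the exact sequences of $\lag(M)$. One direction is the following.

\begin{theorem}\label{theorem.surgery}
Let $L_0,L_1\subset M\times T^*\RR^n$ be branes which meet cleanly along a compact manifold $K$, with any number of components of any dimensions. Let $L_0\sharp_KL_1$ be a surgery along $K$ whose brane structure is glued from those of $L_0$ and $L_1$. Then there is an exact sequence in $\lag(M)$
\begin{equation}\label{eqn.sequence}
L_1\to L_0\sharp_KL_1\to L_0
\end{equation}
whose second arrow is the trace of the surgery.
\end{theorem}

We call \eqref{eqn.sequence} a \emph{surgery sequence along $K$}. Gluing is explained in Definition~\ref{defn.glued}. If $K$ has codimension at least two in the $L_i$, it just means that the brane structure agrees with those of $L_0$ and $L_1$ away from the handles. If $K$ is a point, it can always be arranged by shifting the grading and primitive of $L_1$, which recovers the theorem of~\cite{T}. Theorem~\ref{theorem.surgery} is a case of Theorem~\ref{theorem.general}, where the intersection need not even be clean.

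Our main result is the converse.

\begin{theorem}\label{theorem.converse}
Every exact sequence $Y'\to Y\to Z$ in $\lag(M)$ is equivalent to a surgery sequence along a closed manifold $K$.

Moreover, $K$ can be chosen to depend only on $Z$. Represent $Z$ by an eventually conical brane with compact part $Z^0$. Then one may take $K$ to be the double of $Z^0$. If $Z^0$ is a disk bundle over a closed manifold, one may instead take $K$ to be its base.
\end{theorem}

For instance, every exact sequence ending in a cocore comes from a Polterovich surgery at a single point. The proofs of both theorems use no holomorphic curves.

\begin{corollary}
A functor from $\lag(M)$ to a stable $\infty$-category is exact if and only if it preserves zero objects and sends surgery sequences to exact sequences. The group $K_0(\lag(M))$ is presented by equivalence classes of branes and the relations $[L_0\sharp_KL_1]=[L_0]+[L_1]$.
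\end{corollary}

\begin{proof}
With ``exact sequence'' in place of ``surgery sequence,'' these are the definitions. The two classes agree up to equivalence by Theorems~\ref{theorem.surgery} and~\ref{theorem.converse}.
\end{proof}

One might hope that one-point surgeries, or at least transverse ones, already give every exact sequence. This is false, and no bound on $\dim K$ holds for all $M$.

\begin{theorem}\label{theorem.sharp}
Let $Q$ be a closed connected spin manifold, regarded as the zero section of $M=T^*Q$. If $\Omega Q\to0\to Q$ is equivalent to a surgery sequence along $K$, then the projection $K\to Q$ is injective on mod $2$ cohomology. The least possible dimension of $K$ is therefore exactly $\dim Q$.
\end{theorem}

We also show that the two types of Polterovich handle cannot be mixed in Theorem~\ref{theorem.surgery} (Proposition~\ref{prop.mixed}). These two negative results do use Floer theory. We do not determine the least dimension of $K$ for a general sequence.

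\begin{remark}
Lagrangian surgery is due to Lalonde--Sikorav~\cite{LS} and Polterovich~\cite{Pol}. Biran and Cornea constructed its trace and obtained exact triangles in Fukaya categories~\cite{BC1,BC2}. Mak and Wu~\cite{MW} did the same for clean intersections of closed Lagrangians, and the idea of sweeping out a handle by a Hamiltonian flow is theirs. Our proof of Theorem~\ref{theorem.surgery} combines that idea with Tanaka's argument for vertically collared branes. The new content lies mainly in Theorems~\ref{theorem.converse} and~\ref{theorem.sharp}.
\end{remark}

\begin{remark}
The closest relative of Theorem~\ref{theorem.converse} that we know is the theorem of Biran and Cornea~\cite{BC3} that exact triangles in a derived Fukaya category are represented by surgery. Their Lagrangians are immersed and carry markings, their handles have size zero, and the admissible objects are singled out by counts of holomorphic curves. Here all three terms are embedded, and the statement is about $\lag(M)$ itself.
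\end{remark}

\subsection{Notation and conventions}
We write $z=q+ip$ for a point of $T^*\RR$, with $\omega=dp\wedge dq$. In a cobordism direction the coordinates are $(t,\tau)$ or $(s,\sigma)$. Hamiltonian vector fields are defined by $\iota_{X_H}\omega=dH$. Thus the flow of a function $u(q)$ adds multiples of $du$, and the flow of $|z|^2$ is counterclockwise.

\section{Geometric preliminaries}

Throughout, $M$ is the completion of a Liouville domain with $2c_1(TM)=0$, as in~\cite[\S2.1]{T}. The letter $X$ denotes $M\times T^*\RR^n$ for some $n$, and $\Lambda=\sk(M)\times\RR^n$ is its skeleton. A set \emph{avoids $\Lambda$} if it misses a fixed neighborhood of $\Lambda$.

A \emph{brane structure} on a Lagrangian consists of a primitive, a grading and a $Pin$-structure. We use two standard properties.
\begin{enumerate}
\item Brane structures extend, essentially uniquely, along inclusions which are homotopy equivalences.
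\item The \emph{discrepancy} between two brane structures consists of a locally constant function to $\RR\times\ZZ$, and of the double cover formed by the local isomorphisms of the $Pin$-structures. To identify the two structures is to trivialize the discrepancy.
\end{enumerate}
Plane curves running along the zero section have grading $0$ there. If such a curve turns upward at its right end, it acquires the grading of the fiber $T^*_0\RR$ used for stabilization~\cite[\S3.1]{T}.

\begin{convention}[Behavior at infinity]\label{convention.infinity}
A Hamiltonian on $X$ is \emph{admissible} if it is bounded near $\Lambda$ and is a sum of a compactly supported function, an eventually linear function on a factor $M\times T^*\RR^k$, and functions on the remaining factors $T^*\RR$ whose flows take vertical rays to vertical rays near infinity.

Every object of $\lag(M)$ is, up to equivalence, an eventually conical brane~\cite[\S3.2]{T}. As in~\cite{NT,T}, we also admit the objects and cobordisms obtained from given ones by the following operations: products (in particular with plane curves that are horizontal or vertical at infinity), compactly supported modifications, disjoint unions, gluing along collars, changes of the Euclidean base coordinates, and applying or suspending admissible isotopies. Stabilizations and kernels are examples. Every Lagrangian constructed below is of this kind, locally over the Euclidean base.
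\end{convention}

\section{Lagrangian cobordism preliminaries}

We use the following facts from~\cite{NT}; see~\cite[\S3]{T} for a summary and~\cite{Texact} for (4).

\begin{theorem}\label{theorem.facts}
$\lag(M)$ is a stable $\infty$-category with the following properties.
\begin{enumerate}
\item A brane $L\subset X$ is the same object as its stabilization $L\times T^*_0\RR$, and likewise for morphisms. After stabilizing, a morphism is a brane $P\subset X\times T^*\RR$ which is collared by its domain for $t\ll0$ and by its codomain for $t\gg0$, and which avoids $\Lambda$ where $\tau\ll0$. Composition is concatenation.

A brane in $X\times T^*\RR_y\times T^*\RR_t$ gives a homotopy from $P$ to $P'$ if it is collared by $P$ and $P'$ in $y$, is collared by identities in $t$, and avoids $\Lambda$ wherever one of the two cotangent coordinates is sufficiently negative.
\item A brane which avoids $\Lambda$ is a zero object.
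\item The fiber of $P$ is the object $\ker(P)\subset X\times T^*\RR$ obtained by bending both collars into downward vertical rays.
\item The suspension of an admissible Hamiltonian isotopy is an equivalence.
\end{enumerate}
\end{theorem}

By (2) and (4), an object of $X\times T^*\RR$ on which $q$ is bounded and $p$ is bounded on one side is zero: translate it vertically.

\begin{lemma}\label{lemma.equivalence}
A morphism $P$ which avoids $\Lambda$ where $\tau\gg0$ is an equivalence.
\end{lemma}

\begin{proof}
Translated far enough downward, $\ker(P)$ avoids $\Lambda\times\RR$. So the fiber of $P$ is zero.
\end{proof}

In particular, adding a constant to the primitive of $L$ gives an equivalent object, by means of a cobordism $L\times\grph(du)$ with $du$ compactly supported. We will not keep track of such constants.

\begin{lemma}\label{lemma.square}
Let $\cS\subset X\times T^*\RR_{t_1}\times T^*\RR_{t_2}$ be a brane which is collared in $t_i$ for $|t_i|\geq C$, $i=1,2$, and avoids $\Lambda$ where $\tau_1\ll0$ or $\tau_2\ll0$. Then the four edges of $\cS$ form a commutative square in $\lag(M)$.
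\end{lemma}

\begin{proof}
Let $\kappa(y)$ go from $-3C$ to $3C$, be locally constant for $|y|\geq1$, and have $\kappa'>0$ for $|y|<1$. Pull $\cS$ back along $(y,t)\mapsto(t+\kappa(y),t)$. Where $\kappa'>0$, this map is a local diffeomorphism. Where $|\kappa|>2C$, the brane $\cS$ is collared in one of the $t_i$, and the other is a submersive function of $(y,t)$. So the pullback is an embedded brane. Its cotangent coordinates are $\kappa'\tau_1$ and $\tau_1+\tau_2$, so it is a homotopy. Its two ends are the two composites around the square.
\end{proof}

\section{Surgery along a flow}

\subsection{The construction}

\begin{defn}\label{defn.datum}
Let $L_0,L_1\subset X$ be branes. A \emph{surgery datum} consists of a compact codimension-zero submanifold $N\subset L_0$, a function $H:X\to\RR$ with flow $\psi_\lambda$, a number $b>0$, and an embedded arc $\Gamma\subset(0,b]\times[0,1]$, such that:
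\begin{enumerate}
\item $N_1:=\psi_1(N)$ is contained in $L_1$.
\item The function $g:=H|_N$ satisfies $g\leq b$ and $g^{-1}(b)=\del N$, and it has no critical values in $(0,b]$.
\item Near $\{b\}\times[0,1]$, the arc $\Gamma$ consists of two horizontal segments, ending at $(b,0)$ and $(b,1)$.
\end{enumerate}
We allow $b$ and $\Gamma$ to vary with the component of $N$, and suppress this from the notation. We write $\ov\Gamma$ for the union of $\Gamma$ with the two rays $[b,\infty)\times\{0,1\}$.

The \emph{surgery} is
\[
L=(L_0\setminus N)\ \cup\ \{\psi_\lambda(x)\mid x\in N,\ (g(x),\lambda)\in\Gamma\}\ \cup\ (L_1\setminus N_1).
\]
The middle piece is the \emph{handle}.
\end{defn}

The map $(x,\lambda)\mapsto\psi_\lambda(x)$ pulls $\omega$ back to $d\lambda\wedge dg$. It is an immersion where $dg\neq0$, since there $X_H$ is not tangent to $N$. So $L$ is an immersed Lagrangian, with handle $\del N\times[0,1]$. \emph{We always require $L$ to be embedded.} Nothing is assumed about $g$ on the set $\{g\leq0\}$.

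\begin{example}[Clean surgery]\label{example.clean}
Let $L_0$ and $L_1$ meet cleanly along a compact $K$. By~\cite{Poz}, a neighborhood of $K$ is identified with a neighborhood of $K$ in $T^*E$, for a Euclidean vector bundle $E\to K$, so that $L_0$ is the zero section and $L_1$ is the conormal bundle of $K$. An orthonormal trivialization of $E$ over an open set $K'\subset K$ gives
\[
T^*E=T^*K'\times\CC^k,\qquad L_0=K'\times\RR^k,\qquad L_1=K'\times i\RR^k.
\]
Write $q+ip$ for the $\CC^k$-coordinate. The functions $|q|^2$ and $|p|^2$ do not depend on the trivialization. Take $H=\frac\pi4(|q|^2+|p|^2)$ near $K$, so that $\psi_\lambda$ is multiplication by $e^{i\pi\lambda/2}$. Let $N$ be a small disk bundle $\{H\leq b\}\cap L_0$.

Locally the handle is $K'\times(\Gamma'\cdot S^{k-1})$, where $\Gamma'$ is an arc in the closed first quadrant of $\CC\setminus\{0\}$ joining the two axes. The surgery is embedded, and we call it $L_0\sharp_KL_1$. When $K$ is a point, it is the Polterovich surgery of~\cite[\S4.1]{T}.
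\end{example}

\begin{example}[Planar surgery]\label{example.planar}
Suppose that $L_0,L_1\subset X\times T^*\RR$ meet only over one point of the plane, and that near it each is the product of the same brane $B\subset X$ with a line, the two lines being perpendicular. Take the product of $B$ with the one-dimensional case of Example~\ref{example.clean}. This is the stabilized surgery of~\cite[\S4.3]{T}. It joins each half-line of $L_0$ to the next half-line of $L_1$ in counterclockwise order.

Here $N=B\times[-\epsilon,\epsilon]$ may be non-compact. We admit it as a surgery datum. The arguments below apply unchanged, since all modifications take place in the planar factor.
\end{example}

\section{The Lagrangian cobordism associated to a surgery}

\subsection{The trace}
Fix a surgery datum. Choose $u:\RR\to\RR$ with $u=0$ on $(-\infty,0]$, with $u'>0$ on $(0,\infty)$, and with $u(t)\to\infty$. Put
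\begin{gather}
\cH=\{(x,\lambda,t)\in N\times[0,1]\times\RR\mid(g(x)+u(t),\lambda)\in\ov\Gamma\},\notag\\
F(x,\lambda,t)=(\psi_\lambda(x),\,t,\,\lambda u'(t))\in X\times T^*\RR,\label{eqn.F}\\
V=\big((L_0\setminus N)\times\RR\big)\ \cup\ F(\cH)\ \cup\ \big((L_1\setminus N_1)\times\grph(du)\big).\notag
\end{gather}

\begin{prop}\label{prop.trace}
$V$ is a properly embedded Lagrangian. It equals $L\times\RR$ over $t\leq0$, and it equals $(L_0\times\RR)\sqcup(L_1\times\grph(du))$ over $t\gg0$. The projection $\cH\to N$ is a homotopy equivalence.
\end{prop}

\begin{proof}
At a point of $\cH$, either $t>0$ and $u'(t)\neq0$, or $t\leq0$ and $dg\neq0$. In both cases $(g+u,\lambda)$ is a submersion and $F$ is an immersion. So $\cH$ is smooth, and it is Lagrangian because
\[
F^*(\omega+d\tau\wedge dt)=d\lambda\wedge dg+u'\,d\lambda\wedge dt=d\lambda\wedge d(g+u).
\]
Wherever $g+u$ is close to $b$ or larger, $\cH$ consists of the two sheets $\lambda=0$ and $\lambda=1$. This applies near $\del N$, so the three pieces of $V$ fit together smoothly into a closed subset. It also applies for $t\gg0$, which gives the description of $V$ there.

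Over $t\leq0$ we get $L\times\RR$, which is embedded. Over $t>0$, the coordinate $\tau$ determines $\lambda$, and then $\psi_\lambda(x)$ determines $x$. The outer pieces lie at $\lambda=0$ and $\lambda=1$, and there they are disjoint from $N$ and $N_1$ respectively. So $V$ is embedded.

Finally, parametrize $\ov\Gamma$ by $w\mapsto(s(w),\lambda(w))$, $w\in\RR$, starting on the ray $\lambda=0$. The space $\cH$ deformation retracts to its part with $t\geq0$, which is homeomorphic to $\{(x,w)\in N\times\RR\mid g(x)\leq s(w)\}$. Since $s>0$ and $g$ has no positive critical values, the gradient flow of $g$ shows that the inclusion of this set in $N\times\RR$ is a homotopy equivalence.
\end{proof}

Over $t\gg0$, we now bend $\grph(du)$ into an upward vertical ray, and call the resulting curve $\beta$. The Lagrangian so obtained, still denoted $V$, is the \emph{trace}. It satisfies $\tau\geq0$. Once it has a brane structure, it is thus a morphism $L\to L_0$ with a single vertical end, $L_1$.

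\subsection{Brane structures}
Let $\cH_0,\cH_1\subset\cH$ be the parts lying over the two horizontal rays of $\ov\Gamma$, slightly extended into $\Gamma$. They are subsets of $L_0\times\RR$ and $L_1\times\beta$ respectively. Each inclusion $\cH_i\subset\cH$ is a homotopy equivalence, by Proposition~\ref{prop.trace}.

\begin{defn}\label{defn.glued}
A brane structure on $L$ is \emph{glued} from those of $L_0$ and $L_1$ if it is the restriction of a brane structure on $V$ which agrees with $L_0\times\RR$ and $L_1\times\beta$ on the outer pieces of $V$ and on the $\cH_i$.
\end{defn}

Extending from $\cH_0$ to $\cH$ and restricting to $\cH_1$ transports the brane structure of $N$ to $N_1$. A gluing is an identification of the result with the structure coming from $L_1$. This has three consequences.

\begin{lemma}\label{lemma.glue}
\leavevmode
\begin{enumerate}
\item If $N\subset L_0$ is a homotopy equivalence, then a gluing exists for a suitable brane structure on $L_0$. The same holds for $N_1\subset L_1$.
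\item If the pair $(N,\del N)$ is $1$-connected, then any brane structure on $L$ which agrees with $L_0$ and $L_1$ away from the handle is glued.
\item In a planar surgery, if the structures of $L_0$ and $L_1$ extend together over one of the two halves $B\times(\text{arc})$ of the handle, then this extension is part of a gluing.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend the transported structure. In (2) and (3), we are given a trivialization of the discrepancy over $\del N$, or over one of its halves $B\times\{\pm\epsilon\}$. The inclusion of this subspace in $N$ is bijective on $\pi_0$ and surjective on $\pi_1$. Hence the trivialization extends over $N$.
\end{proof}

Part (2) covers clean intersections of codimension at least two. If $K$ is a point, then $N$ is a disk and the discrepancy is a constant in $\RR\times\ZZ$, which can be absorbed into $L_1$. This proves the assertions made after Theorem~\ref{theorem.surgery}.

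\subsection{Proof of Theorem~\ref{theorem.surgery}}
The next lemma is~\cite[Theorem~6.1]{T}, with no condition on the downward ends. We recall Tanaka's argument.

\begin{lemma}\label{lemma.vertical}
Let $W\subset X\times T^*\RR$ be an object on which $q$ is bounded. If $W$ agrees, as a brane, with $B\times T^*_{q_0}\RR$ where $p\gg0$, then $W\simeq B$.
\end{lemma}

\begin{proof}
Translate $W$ so that the agreement holds for $p\geq-3$. Let $q_1$ exceed all values of $q$ on $W$. Isotope the upward ray so that it runs to the right along $p=-2$, and then up the fiber over $q_1$.

Let $A_0=B\times T^*_{q_1}\RR$. Let $A_1$ be obtained from $W$ by letting the ray continue to the right across this fiber, and then turn downward. The planar surgery of $A_0$ and $A_1$ is $W\sqcup O$, where $O$ is the product of $B$ with a curve in $\{p\leq-2\}$. Lemma~\ref{lemma.glue}(3) provides a gluing. The trace $W\sqcup O\to A_0$ has vertical end $A_1$, which avoids the skeleton, so it is an equivalence by Lemma~\ref{lemma.equivalence}. For the same reason the trace of the empty surgery,
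\[
(W\times\RR)\sqcup(O\times\beta):W\sqcup O\to W,
\]
is an equivalence. Thus $W\simeq A_0\simeq B$.
\end{proof}

\begin{theorem}\label{theorem.general}
For any surgery datum whose surgery $L$ is embedded and has a glued brane structure, there is an exact sequence $L_1\to L\xrightarrow{V}L_0$ in $\lag(M)$.
\end{theorem}

\begin{proof}
The object $\ker(V)$ has a single upward end, where it is the stabilization of $L_1$. Apply Lemma~\ref{lemma.vertical}.
\end{proof}

Applied to Example~\ref{example.clean}, this proves Theorem~\ref{theorem.surgery}.

\section{Branes that cancel against their push-offs}

To realize a morphism by surgery, we first do so for the identity of its codomain. This requires a push-off whose intersection with the original brane is a closed manifold.

\subsection{Fans}

\begin{defn}
A \emph{fan} on a brane $B\subset X$, with \emph{center} a closed submanifold $K\subset B$, is an admissible Hamiltonian $H$, with flow $\psi_\lambda$, such that:
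\begin{enumerate}
\item The function $g=H|_B$ is proper and non-negative, and its zero set and critical set both equal $K$.
\item Near $K$, the function $H$ is pulled back from $B$ in a Weinstein neighborhood, and $g=|q|^2/2$ in a Euclidean tubular neighborhood of $K$.
\item The map $(B\setminus K)\times[0,1]\to X$, $(x,\lambda)\mapsto\psi_\lambda(x)$, is injective.
\end{enumerate}
\end{defn}

The flow fixes $K$ pointwise and preserves $H$. So $B$ and $\psi_1(B)$ meet cleanly, exactly along $K$.

\begin{example}\label{example.fan}
Let $\eta(p)$ equal $p^2/2$ near $0$, with $\eta'(p)$ of the same sign as $p$, $|\eta'|\leq1$, and $\eta'(p)=\pm1$ for $\pm p\geq1$. Its flow is $(q,p)\mapsto(q-\lambda\eta'(p),p)$, so $\eta$ is a fan on a cotangent fiber, centered at a point.

The sum of two fans is a fan on the product. Indeed, a point outside the product of the centers has a coordinate outside its center, and the image of that coordinate determines $\lambda$. In particular, a fan on $B$ gives a fan with the same center on every stabilization of $B$.
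\end{example}

\begin{prop}\label{prop.cancel}
Let $H$ be a fan on $B$ with center $K$. There are surgeries $B\sharp_K\psi_1(B)$, with handle arbitrarily close to $K$, which are zero objects for any brane structure.
\end{prop}

\begin{proof}
Choose a small $b$ and an arc $\Gamma$ as in Definition~\ref{defn.datum}, and put
\[
R=\{\psi_\lambda(x)\mid x\in B,\ (g(x),\lambda)\in\ov\Gamma\}.
\]
This is embedded, by (3). In local coordinates $T^*K'\times\CC^k$ adapted to (2), the flow sends $q\in\RR^k$ to $(1+i\lambda)q$. The shear $(q,p)\mapsto(q-p,p)$ is the time-one flow of $|p|^2/2$, so it is defined independently of the trivialization. It fixes $B$, takes $\psi_1(B)$ to the conormal bundle of $K$, and takes the handle to $K'\times(\Gamma'\cdot S^{k-1})$, where
\[
\Gamma'=\{\sqrt{2s}\,(1-\lambda+i\lambda)\mid(s,\lambda)\in\Gamma\}.
\]
So $R$ is a surgery in the sense of Example~\ref{example.clean}.

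We now push the handle away. Let $C$ exceed the values of $H$ on a neighborhood of $\Lambda$. Let $u(t)$ decrease from $0$ to $-C$ and be locally constant for $|t|\geq1$. Consider
\[
\{(\psi_\lambda(x),\,t,\,\lambda u'(t))\mid x\in B,\ (g(x)+u(t),\lambda)\in\ov\Gamma\}.
\]
This set is Lagrangian, by the computation for \eqref{eqn.F}. It involves only points with $g(x)>0$, so it is embedded by (3), and diffeomorphic to $R\times\RR$ by (1). Any brane structure on $R$ therefore extends to it. As $\tau$ is bounded, it is an equivalence from $R$ to a brane contained in $\{H\geq C\}$. That brane avoids $\Lambda$.
\end{proof}

\subsection{Existence of fans}

\begin{lemma}\label{lemma.straighten}
Let $G$ be an admissible Hamiltonian whose restriction to $B$ is proper and bounded below. Suppose that for some $b$:
\begin{enumerate}
\item $G|_B$ has no critical values in $[b,\infty)$;
\item for some $\epsilon>0$, the flow of $G$ defines an injection $(B\cap\{G\geq b\})\times[0,\epsilon]\to X$;
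\item $B\cap\{G\leq b\}$ is a disk bundle over a closed manifold $K$.
\end{enumerate}
Then $B$ has a fan with center $K$.
\end{lemma}

\begin{proof}
By (3), we can change $G|_B$ on a compact subset of $\{G<b\}$ to a function $g'$ whose only critical points form the minimum $K$, and which equals $\min g'+|q|^2/2$ near $K$. Extend $g'$ to a function $G'$ on $X$ which is pulled back from $B$ near $K$, and which agrees with $G$ outside a compact subset of $\{G<b\}$.

We claim that the flow of $G'$ is injective on $(B\setminus K)\times[0,\epsilon']$ for small $\epsilon'$. The flow preserves $G'$, so we need only compare points on the same level. On levels $\geq b$, use (2). On levels close to the minimum, the flow is $x\mapsto\lambda\,dg'(x)$, which is injective off $K$. The remaining levels form a compact subset of $B$ to which $X_{G'}$ is nowhere tangent, and there the claim holds for small $\epsilon'$.

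Now $H=\epsilon'(G'-\min g')$ is a fan, after rescaling the Euclidean metric.
\end{proof}

The next proposition changes the topology of a brane without changing its equivalence class. Handle attachments at infinity play a similar role in~\cite{GPS,Tgen}. Here we instead surger with a zero object, along an intersection which is not clean.

\begin{prop}\label{prop.fans}
Let $Z\subset X$ be an eventually conical brane with compact part $Z^0$. Then $Z$ is equivalent to a brane with a fan whose center is the double of $Z^0$. If $Z^0$ is a disk bundle over a closed manifold $K$, then $Z$ itself has a fan with center $K$.
\end{prop}

\begin{proof}
Choose a radial coordinate $r$ on the end of $X$ so that $Z$ is conical where $r\geq1$, and $Z^0=Z\setminus\{r>1\}$. Let $\chi(r)$ vanish for $r\leq1$, have $\chi'>0$ for $r>1$, and equal $r$ for $r\gg0$. Let $H_Z\geq0$ be an eventually linear function which vanishes outside $\{r>1\}$ and equals $\epsilon\chi(r)$ on a conical neighborhood of the end of $Z$.

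The flow $\phi_\lambda$ of $H_Z$ fixes $Z^0$. On each level of $r$, it moves $Z$ by the Reeb flow for time $-\epsilon\lambda\chi'(r)$. The Reeb field is nowhere tangent to the compact Legendrian $\del Z^0$, and $\chi'$ is bounded. So for small $\epsilon$,
\begin{equation}\label{eqn.injective}
(Z\setminus Z^0)\times[0,2]\to X,\quad(x,\lambda)\mapsto\phi_\lambda(x),\quad\text{is injective.}
\end{equation}
The second assertion now follows from Lemma~\ref{lemma.straighten}, with $G=H_Z$.

For the first, let $\gamma_0=T^*_0\RR$ and $z_0=(0,2)$. Let $\gamma_1\subset\{p\geq2\}$ be a U-shaped curve with two upward vertical ends, which is horizontal near $z_0$ and meets $\gamma_0$ only there. Choose an admissible $k:T^*\RR\to[0,\infty)$ which equals $\frac\pi4|z-z_0|^2$ near $z_0$ and equals $|p|$ for $|p|\gg0$, and whose restriction to each $\gamma_i$ has $z_0$ as its only critical point. Put
\[
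A_0=Z\times\gamma_0,\qquad A_1=\phi_1(Z)\times\gamma_1,\qquad G=H_Z+k.
\]
On each $A_i$, the function $G$ is proper, and its zero set and critical set both equal $A_0\cap A_1=Z^0\times\{z_0\}$.

For small $b>0$, the time-one flow of $G$ takes $N=A_0\cap\{G\leq b\}$ onto $N_1=A_1\cap\{G\leq b\}$. So any arc $\Gamma$ completes a surgery datum. Its handle is embedded by the argument of Example~\ref{example.fan}, using \eqref{eqn.injective} in the first factor and rotation in the second. The rest of the surgery lies in $\{G>b\}$, where $A_0$ and $A_1$ are disjoint. So the surgery $B$ is embedded.

The inclusion $N_1\subset A_1$ is a homotopy equivalence, so $A_1$ has a brane structure admitting a gluing. Since $A_1$ avoids the skeleton, Theorem~\ref{theorem.general} gives $B\simeq A_0=Z$.

It remains to apply Lemma~\ref{lemma.straighten} to $B$, $G$ and a large level $b'$. Condition (1) is clear. The set $B\cap\{G\leq b'\}$ is the handle with two collars attached, so it is $\del N\times[0,1]$. The manifold $\del N=\{H_Z+k=b\}$ consists of two graphs over $Z\cap\{H_Z\leq b\}\cong Z^0$, joined along their boundaries. It is thus the double of $Z^0$, which gives (3).

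For (2), take points $(\phi_i(x),y)\in A_i$ and $(\phi_j(x'),y')\in A_j$ of level $\geq b'$. Suppose their images at small times $\lambda$ and $\lambda'$ coincide. It suffices to show $\lambda=\lambda'$. If $x\notin Z^0$, then $x'\notin Z^0$, and \eqref{eqn.injective} gives $i+\lambda=j+\lambda'$. Hence $\lambda=\lambda'$. If $x\in Z^0$, then $k(y)=k(y')\geq b'$, so $y$ and $y'$ lie on the four vertical ends of $\gamma_0\cup\gamma_1$. The flow of $k$ translates these horizontally at unit speed. So again $\lambda=\lambda'$, provided the times are less than the distances between the three upward ends.
\end{proof}

\section{Every exact sequence comes from surgery}

\subsection{Sliding a cobordism}
Let $P\subset X\times T^*\RR_s$ be a morphism from $Y$ to $Z$, collared outside $0\leq s\leq1$. We must turn the time direction of $P$ into a stabilization direction, without losing track of the morphism.

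Let $c\subset T^*\RR_q$ be a curve which comes up the vertical line $q=-6$ and joins the zero section at $q=-5$. It follows the zero section until just after $q=1$, and then turns up into the vertical line $q=3/2$. We take $p\leq0$ on the left bend and $p\geq0$ on the right bend. See Figure~\ref{figure.curves}.

Let $W\subset X\times T^*\RR_q$ be the object which is the translate of $P$ over $-3\leq q\leq-2$, is $Y\times c$ to the left of this interval, and is $Z\times c$ to the right of it.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.7]
\draw[thick] (-6,-3.6)--(-6,-1) to[out=90,in=180] (-5,0)--(-3,0);
\draw[thick] (-2,0)--(1.2,0) to[out=0,in=270] (1.5,0.3)--(1.5,2);
\draw[fill=gray!20] (-3,-0.8) rectangle (-2,0.8);
\node at (-2.5,0) {$P$};
\node at (-6.4,-2) {$c$};
\draw[thick,dashed] (1,2)--(1,-1) to[out=270,in=135] (2,-2) to[out=315,in=90] (3,-3)--(3,-3.6);
\node at (0.6,1.5) {$\gamma$};
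\draw (2,2)--(2,-3.6);
\node at (2.4,1.5) {$\ell$};
\fill (2,-2) circle (2pt);
\node at (2.5,-1.7) {$z_1$};
\end{tikzpicture}
\caption{The plane curves in the proof of Theorem~\ref{theorem.converse}.}\label{figure.curves}
\end{figure}

\begin{lemma}\label{lemma.slide}
There is a morphism $v:W\to Z\times c$ which is equivalent to $P$ as an arrow of $\lag(M)$, and which is the identity cobordism of $Z\times c$ over $q\geq-1$.
\end{lemma}

\begin{proof}
For a function $\varphi(q,\xi)$, where $\xi\in\RR^j$, define
\[
P[\varphi]=\{(x;\ (q,\xi),\ p\,dq+\sigma\,d\varphi)\mid(x;\varphi(q,\xi),\sigma)\in P,\ (q,p)\in c\}\subset X\times T^*\RR^{1+j}.
\]
Suppose that at each point where $0\leq\varphi\leq1$, one of the following holds:
\begin{enumerate}
\item[(a)] $d_\xi\varphi\neq0$;
\item[(b)] $\del_q\varphi\neq0$, and $c$ is the zero section near $q$.
\end{enumerate}
Then $P[\varphi]$ is a properly embedded brane. Indeed, in suitable local coordinates on $\RR^{1+j}$, it is $P\times c\times\RR^{j-1}$ in case (a), and $P\times\RR^j$ in case (b). Where $\varphi\notin[0,1]$, it is the product of $Y$ or $Z$ with $c\times\RR^j$.

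Let $\rho(t)$ equal $3$ on $[-1,1]$, with $0<\rho'\leq1$ elsewhere, and $\rho'=1$ for $|t|\geq2$. Then $S=P[q+\rho(t)]$ satisfies (b) for $|t|\leq1$, and (a) otherwise. It is a morphism from $Y\times c$ to $Z\times c$, in which $P$ slides along $c$ from right to left. Over $|t|\leq1$ it equals $W\times[-1,1]$. Cutting it at $t=0$, we obtain
\[
S=v\circ e,\qquad e:Y\times c\to W,\qquad v:W\to Z\times c.
\]
On $v$ we have $\rho\geq3$, so $v$ is the identity over $q\geq-1$.

\emph{The morphism $e$ is an equivalence.} Consider a point of $e$ with $\tau=\rho'\sigma\geq1$. Then $\sigma\geq1$, so $q+\rho\in[0,1]$. Since $\rho\leq3$ on $e$, we get $q\geq-3$, and so $p\geq0$. The cotangent coordinate of this point in the $q$-direction is then $p+\sigma\geq1$. Thus $e$ avoids the skeleton where $\tau\geq1$, and Lemma~\ref{lemma.equivalence} applies.

\emph{The morphism $S$ is homotopic to $P\times c$.} Let $a(y)$ increase from $0$ to $1$ and be locally constant for $|y|\geq1$. For a large constant $C$, put
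\[
\varphi(q,y,t)=(1-a(y))(t-C)+a(y)(q+\rho(t)).
\]
If $\del_t\varphi=0$, then $a=1$ and $|t|\leq1$, so (b) holds wherever $\varphi\in[0,1]$. Otherwise (a) holds. Both $\del_t\varphi$ and $\del_y\varphi$ are bounded and non-negative for $q\in[-6,3/2]$. So if the cotangent coordinate of $P[\varphi]$ dual to $t$ or $y$ is very negative, then so is $\sigma$, and the point avoids the skeleton. Hence $P[\varphi]$ is a homotopy from a time-translate of $P\times c$ to $S$.

\emph{The arrow $P\times c$ is equivalent to $P$.} Let $\Sigma$ be the suspension of an admissible isotopy from $c$ to $T^*_0\RR$. Apply Lemma~\ref{lemma.square} to $P\times\Sigma$. Two opposite edges are $P\times c$ and the stabilization of $P$. The other two, $Y\times\Sigma$ and $Z\times\Sigma$, are equivalences.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem.converse}}
An exact sequence is determined up to equivalence by its second arrow. So it suffices to show that a given morphism $Y\to Z$ is equivalent, as an arrow, to the trace of a clean surgery along $K$.

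By Proposition~\ref{prop.fans}, $Z$ is equivalent to a brane $B$ with a fan $H$, whose center $K$ is as in the theorem. After stabilizing, our morphism is represented by a cobordism from $Y$ to $B$, and $B$ still has such a fan by Example~\ref{example.fan}. Compose this cobordism with the suspension of the flow of $H$. We may thus assume that $Z=\psi_1(B)$, and that the morphism is a cobordism $P:Y\to Z$ as in Lemma~\ref{lemma.slide}.

\emph{Step 1: The branes.} Let $\ell$ be the line $q=2$, and let $z_1=(2,-2)$. The function $\eta(p+2)$ is a fan on $\ell$ with center $z_1$. It carries $\ell$ to the curve
\[
\gamma=\{q=2-\eta'(p+2)\},
\]
which agrees with the line $q=1$ for $p\geq-1$. Put $L_0=B\times\ell$. By Proposition~\ref{prop.cancel}, applied to the sum of the two fans, there is a surgery
\[
R=L_0\,\sharp_{K\times\{z_1\}}\,(Z\times\gamma)
\]
whose handle lies over a small disk about $z_1$, and which is a zero object for any brane structure.

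The branes $W$ and $R$ meet only over the point $(1,0)$, where they are the products of $Z$ with a horizontal and a vertical line. Perform the planar surgery of the ordered pair $(W,R)$ there. It joins the left part of $c$ to the lower part of $\gamma$, forming a curve $c'$. It also joins the right part of $c$ to the upper part of $\gamma$, forming a curve $c''\subset\{p\geq0\}$.

Let $L_1$ be defined like $W$, with $c'$ in place of $c$. (It is a model for $\ker(P)$.) Then $L_0$ and $L_1$ meet cleanly, exactly along $K\times\{z_1\}$. The result of the planar surgery is
\[
L\sqcup O,\qquad\text{where }L=L_0\,\sharp_{K\times\{z_1\}}\,L_1\text{ and }O=Z\times c''.
\]
Note that $O$ is a zero object.

The Lagrangians $W$ and $L_1$ inherit brane structures from $P$. By Lemma~\ref{lemma.glue}(1), we can choose a structure on $L_0$ which glues with that of $L_1$ to a structure on $L$. Give $R$ the structure which agrees with that of $L$ on their common part. The planar surgery is then glued as well, by Lemma~\ref{lemma.glue}(3).

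We now have three traces,
\[
U:L\sqcup O\to W,\qquad U':L\sqcup O\to L,\qquad V:L\to L_0,
\]
where $U'$ is the trace of the empty surgery. By Theorem~\ref{theorem.general}, the fibers of $U$ and $U'$ are $R$ and $O$. So $U$ and $U'$ are equivalences. We will show that $V$ is equivalent to $P$.

\emph{Step 2: Comparison with the identity.} Repeat Step 1 with the identity cobordism of $Z$ in place of $P$, making the same choices over $q\geq-1$. Mark the resulting objects and morphisms with bars. Then $\ov W=Z\times c$ and $\ov L_1=Z\times c'$. The curve $c'$ is bounded above, so $\ov L_1$ is zero. Hence $\ov V:\ov L\to L_0$ is an equivalence, as are $\ov U$ and $\ov U{}'$.

Over $q\leq0$, the three objects $W$, $L\sqcup O$ and $L$ coincide. Call this common part $W^-$. Let $v^-$ be the part over $q\leq0$ of the morphism $v$ of Lemma~\ref{lemma.slide}. It is an identity over $-1\leq q\leq0$. So it extends, by identities over $q\geq0$, to morphisms
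\[
v':L\sqcup O\to\ov L\sqcup O,\qquad v'':L\to\ov L.
\]
We claim that each square of the following diagram commutes:
\[
\xymatrix{
W\ar[d]_{v}&L\sqcup O\ar[l]_-{U}\ar[r]^-{U'}\ar[d]_{v'}&L\ar[r]^{V}\ar[d]_{v''}&L_0\ar@{=}[d]\\
\ov W&\ov L\sqcup O\ar[l]_-{\ov U}\ar[r]^-{\ov U{}'}&\ov L\ar[r]^{\ov V}&L_0.
}
\]
Each of the three traces is, over $q\leq0$, the product of $W^-$ with a curve $\delta$ in its time plane $T^*\RR_{t_2}$. For $U$ and $U'$, the curve $\delta$ is the zero section. For $V$, it is $\beta$.

Let $t_1$ be the time coordinate of $v$. Define $\cS$ to be $v^-\times\delta$ over $q\leq0$, and to be the product of the trace with $\RR_{t_1}$ over $q\geq-1$. On the overlap, both are $Z\times[-1,0]\times\RR_{t_1}\times\delta$. So $\cS$ is an embedded brane, collared in $t_1$ and $t_2$. It has $\tau_2\geq0$, and it avoids the skeleton where $\tau_1\ll0$, because $v$ does.

The edges of $\cS$ are those of the square in question. For the last square, note that $\beta$ is empty over $t_2\gg0$, so the corresponding edge is the identity of $L_0$. Lemma~\ref{lemma.square} proves the claim.

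All horizontal arrows in the diagram, other than $V$, are equivalences. We therefore have equivalences of arrows
\[
V\simeq v''\simeq v'\simeq v\simeq P.
\]
So the given exact sequence is equivalent to the surgery sequence $L_1\to L_0\sharp_KL_1\to L_0$. \qed

\section{Floer-theoretic obstructions}

Let $T\subset M$ be a closed brane. Tanaka proved that
\[
A\mapsto CF^*(T,A):=CF^*(T\times\RR^n,A)
\]
extends to a functor $\Xi$ from $\lag(M)$ to chain complexes~\cite{Tpair}, and that $\Xi$ is exact~\cite{Texact}. We use coefficients in $\FF_2$.

We recall the effect of $\Xi$ on a morphism $P:A_0\to A_1$. One pairs $\ker(P)$ with $T\times\RR^n\times\delta$, where $\delta$ is a very low curve crossing each of the two downward legs once. The generators of this Floer complex lie over the two crossings. Strips from a crossing to itself stay over that crossing, and they give the differentials of the $CF^*(T,A_i)$. The other strips all go from the $A_0$-crossing to the $A_1$-crossing, and their count is $\Xi(P)$.

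\subsection{Proof of Theorem~\ref{theorem.sharp}}
A class $a\in H^*(A;\FF_2)$ acts on $HF^*(T,A)$ by the usual cap product. One counts strips whose boundary on $A$ passes, at a marked point, through a generic locally finite cycle dual to $a$. This action is unchanged by stabilization, since strips are constant in the added factor. For $A=T$, it is the cup product on $H^*(T;\FF_2)$~\cite{Fl}.

\begin{lemma}\label{lemma.cap}
Let $P:A_0\to A_1$ be a morphism and $a\in H^*(P;\FF_2)$. Then the map $HF^*(T,A_0)\to HF^*(T,A_1)$ induced by $P$ intertwines the actions of $a|_{A_0}$ and $a|_{A_1}$.
\end{lemma}

\begin{proof}
Choose the dual cycle in $\ker(P)$ to be a product over the two legs. Capping with it is a chain map on the Floer complex described above, which is the cone of $\Xi(P)$ up to a shift. By the description of the strips, this chain map is triangular, and its diagonal entries are the cap products with the $a|_{A_i}$. Its off-diagonal entry is then a homotopy between the two composites.
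\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.sharp}]
Suppose that $L_0\simeq Q$ and $L=L_0\sharp_KL_1\simeq0$, and let $V$ be the trace. Let $a\in H^*(M;\FF_2)=H^*(Q;\FF_2)$ vanish on $K$. We must show that $a=0$.

Cut $\cH$ along an interior point of the arc $\Gamma$, for each component of $N$. This gives a cover of $V$ by two open sets, one containing the end $L_0$ and the other the end $L_1$, whose intersection lies in $\cH$. The map $\cH\to M$ factors up to homotopy through $N\simeq K$, so $a$ vanishes on the intersection. By Mayer--Vietoris, there is a class $\tilde a\in H^*(V;\FF_2)$ which restricts to $a$ on the end $L_0$, and to $0$ on the end $L_1$.

Now reroute the three ends of $V$ clockwise. The end $L$ moves from the left to the top, the end $L_1$ from the top to the right, and the end $L_0$ from the right, by way of the bottom, to the left. The result is a morphism $V'$, diffeomorphic to $V$. It goes from $L_0$ to $L_1$, up to shifts of brane structures, which do not affect ungraded Floer cohomology over $\FF_2$.

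The single upward end of $\ker(V')$ agrees with that of the kernel of the morphism $\emptyset\to L$, in which $L$ descends from $\tau=+\infty$ to the zero section. By Lemma~\ref{lemma.vertical}, the fiber of $V'$ is thus $\Omega L\simeq0$. So $V'$ is an equivalence.

Take $T=Q$. Lemma~\ref{lemma.cap}, applied to $V'$ and $\tilde a$, shows that $a$ acts by zero on $HF^*(Q,L_0)$. Apply the lemma again, to an equivalence $L_0\to Q$ and the pullback of $a$ from $M$. It shows that $a$ acts by zero on $HF^*(Q,Q)=H^*(Q;\FF_2)$. Hence $a=a\cup1=0$.

Injectivity in top degree gives $\dim K\geq\dim Q$. Theorem~\ref{theorem.converse} realizes the sequence with $K=Q$.
\end{proof}

\subsection{Handles of opposite types}
At a transverse intersection point there is a second handle, obtained by conjugating the arc $\Gamma'\subset\CC$. Using it everywhere exchanges the roles of $L_0$ and $L_1$. Using it even once can destroy the sequence~\eqref{eqn.sequence}.

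\begin{prop}\label{prop.mixed}
Let $L_0,L_1\subset M$ be transverse branes of dimension $m\geq2$, with $L_1$ closed and connected. Let $L$ be obtained by attaching a handle, of either type, at every intersection point. Suppose $L$ has a brane structure which agrees with those of $L_0$ and $L_1$ away from the handles. Then an exact sequence $L_1\to L\to L_0$ exists if and only if no conjugate handle is used.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{theorem.surgery}, together with Lemma~\ref{lemma.glue}(2). For the other, suppose a conjugate handle is used. Rotate each handle chart so that $L_1=\RR^m$ and $L_0=i\RR^m$, and choose a compatible Weinstein neighborhood of $L_1$. An ordinary handle is now swept out by an arc in the fourth quadrant, and a conjugate handle by an arc in the first.

Choose a small Morse function $\phi$ on $L_1$ as follows. Up to constants, it is $-\epsilon|q|^2$ on the disks removed for ordinary handles, and $\epsilon|q|^2$ on those removed for conjugate handles. It has no other local minima. This is possible because the complement of the disks is connected and there is a conjugate handle.

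Let $T=\grph(-d\phi)$, graded so that $CF^*(T,L_1)$ is the Morse cochain complex of $\phi$. Then $HF^0(T,L_1)\neq0$. The brane $T$ misses all the handles. So $T\cap L$ consists of the critical points of $\phi$ outside the disks, and $HF^0(T,L)=0$.

The points of $T\cap L_0$ are the centers of the disks. Follow an ordinary handle from $L_1$ to $L_0$. The tangent plane turns by $+\pi/2$ in the radial direction, and by $-\pi/2$ in the other $m-1$ directions. As a graded plane, $L_0$ is thus a limit of graphs of differentials of quadratic forms of index $m-1$. The generator of $CF^*(T,L_0)$ at this point has degree $m-1$. At a conjugate handle the signs are reversed, and the degree is $1$. Hence $HF^{-1}(T,L_0)=0$.

An exact sequence $L_1\to L\to L_0$ would make
\[
HF^{-1}(T,L_0)\to HF^0(T,L_1)\to HF^0(T,L)
\]
exact, which is impossible.
\end{proof}

\end{document}
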